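\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Li}{\Lambda_\infty}
\newcommand{\cL}{\mathcal L}
\newcommand{\cG}{\mathcal G}
\newcommand{\one}{\mathbf 1}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{High-fugacity series and crystallization in hard-core lattice particle models without a cluster expansion}
\author{Claude}
\date{Autonomous unpublished manuscript}

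\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of He and Jauslin that non-sliding hard-core particles on a periodic graph crystallize at high fugacity $z$, with a pressure that is analytic in $1/z$ up to a logarithmic term.
The hypotheses and boundary conditions are theirs, and the finite regions may have any shape.
The proof uses no cluster expansion, no truncated weights, and no theorem of Pirogov-Sinai theory.
We write a closed recursion for the formal power series in $1/z$ and bound its solution by induction on the order.
\end{abstract}

\tableofcontents

\section{Introduction}

Hard particles that are compressed enough tend to arrange themselves periodically.
No proof of this is known for spheres in the continuum, but on a lattice there is a natural line of attack, which goes back to Gaunt and Fisher \cite{GF65}: start from a close-packing, and expand in the inverse fugacity $t=1/z$, with one power of $t$ for each missing particle.
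The difficulty is to show that the series converges.
A defect that costs $k$ particles may enclose a different close-packing in a region whose volume is much larger than $k$, and the fluctuations in that region have to cancel against those of the crystal it replaces.
\bigskip

Jauslin and Lebowitz \cite{JL18} proved convergence for non-sliding particles that tile the lattice.
He and Jauslin \cite{HJ24} removed the tiling hypothesis by measuring the local density with discrete Voronoi cells.
They build contours out of these cells, pass to a polymer model, truncate its weights as in Zahradn\'ik's version \cite{Za84} of Pirogov-Sinai theory \cite{PS75}, apply a cluster expansion, and then show that the truncation had no effect.
Occupation probabilities are obtained by differentiating in a site-dependent fugacity.
More recently, He \cite{He26} shortened the geometric part considerably, in a more general setting; see also \cite{BHW26}.
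That proof checks the Peierls condition and then invokes \cite{Za84}, as extended to hard cores by Mazel, Stuhl, and Suhov \cite{MSS24}, so the polymer model and its expansion are still present, inside the quoted theorem.
\bigskip

Here we prove the theorems of \cite{HJ24} without this machinery.
Let $u$ be the change in the logarithm of the partition function when defects are forbidden to surround one more site, viewed as a formal power series in $t$.
It is determined by the probabilities of the defects around that site.
A defect that costs $k$ particles has probability $t^ke^{g}$, where $g$ is a sum of $O(k^d)$ differences of series of the same kind as $u$.
This closes a recursion, which shows at once that the coefficient of $t^j$ in $u$ only sees a distance $O(j)$.
By the symmetry between the close-packings, all but $O(kj^d)$ of the terms of $g$ then cancel at order $j$.
Convergence follows, by induction on the order, from the inequality
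\begin{equation}\label{key}
  (1+j/k)^d\,\min\{k^d,\,kj^d\}\le 2^d\,k\,j^d\qquad(j,k\ge1).
\end{equation}
(Use the second entry of the minimum if $j\le k$, and the first if $j>k$.)
The cancellation is an identity between coefficients, so it is available \emph{before} convergence is known.
This is why no weights need to be truncated.
\bigskip

Several ingredients are borrowed.
The contours are the usual ones \cite{PS75,Za84}.
The Peierls condition comes from the volume count of \cite{HJ24}, which we simplify by first filling the voids with particles, as in \cite{He26}.
Removing one site or one polymer at a time is a classical way to treat polymer gases \cite{GK71,Do96,BZ00}.
Contour weights are computed order by order in \cite{HPR20}, where convergence is taken from \cite{BI89}, and local dependence of Taylor coefficients is used to control the influence of the boundary in \cite{Re21}.
What we add is the direct estimate of the recursion by means of \eqref{key}.
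\bigskip

Section \ref{sec:model} contains the assumption and the theorems.
Section \ref{sec:GFc} defines the defects, and Section \ref{sec:peierls} bounds their size in terms of their cost.
In Section \ref{sec:expansion}, we derive the recursion, estimate it, and prove the theorems.

\section{Model and main result}\label{sec:model}

Let $\Li$ be a connected graph of bounded degree embedded in $\R^d$, $d\ge2$, and invariant under a rank-$d$ lattice of translations with finitely many orbits of sites.
We write $\dist$ for the graph distance, $B_r(x)$ for its closed balls, and, for $A\subset\Li$,
\[
  A^+:=\{x\mid\dist(x,A)\le1\},\qquad
  \partial^{\rm ex}A:=A^+\setminus A,\qquad
  \partial^{\rm in}A:=\partial^{\rm ex}(A^c).
\]
Graph and Euclidean distances are comparable, $\abs{B_r(x)}=O(r^d)$, and the complement of a finite set has exactly one infinite component.
The notation $\Lambda\Uparrow\Li$ refers to finite sets that eventually contain each site and satisfy $\abs{\partial^{\rm in}\Lambda}/\abs\Lambda\to0$.

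Fix a bounded set $\omega\subset\R^d$ containing the origin.
A particle at $x\in\Li$ covers $\omega_x:=x+\omega$, and $\sigma_x:=\omega_x\cap\Li$ is assumed to be connected.
A \emph{configuration} is a set $X\subset\Li$ for which the $\omega_x$, $x\in X$, are disjoint, and $\Omega(\Lambda)$ is the set of configurations contained in $\Lambda$.
The partition function, pressure, and maximal density are
\[
  \Xi_z(\Lambda):=\sum_{X\in\Omega(\Lambda)}z^{\abs X},\qquad
  p(z):=\lim_{\Lambda\Uparrow\Li}\frac{\log\Xi_z(\Lambda)}{\abs\Lambda},\qquad
  \rho_{\max}:=\lim_{\Lambda\Uparrow\Li}\max_{X\in\Omega(\Lambda)}\frac{\abs X}{\abs\Lambda}.
\]

\subsection{Assumption on the model}

The following notions are those of \cite{HJ24}.
The \emph{ground states} $\cL^\#$, $\#\in\cG$, are the limits of configurations of maximal cardinality in $\Lambda$ as $\Lambda\Uparrow\Li$.
Translations of $\Li$ permute them.
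No finite rearrangement of a ground state can gain a particle, so each has density $\rho_{\max}$ and is \emph{saturated}, meaning that no particle can be added to it.
We use nothing else from this definition.

\begin{definition}[cells and local density]
For a nonempty configuration $X$ and a site $\lambda$, let $n_X(\lambda)$ be the set of $x\in X$ that minimize $\dist(\lambda,\sigma_x)$, and let $n_X(A):=\bigcup_{\lambda\in A}n_X(\lambda)$.
The \emph{Voronoi cell} and the \emph{local density} of $x\in X$ are given by
\[
  V_X(x):=\{\lambda\mid x\in n_X(\lambda)\},\qquad
  \rho_X(x)^{-1}:=\sum_{\lambda\in V_X(x)}\frac1{\abs{n_X(\lambda)}}.
\]
\end{definition}

\begin{definition}[correctness]
The \emph{neighbors} of $x\in X$ are the elements of $\mathcal N_X(x):=n_X(V_X(x)^+)$.
The particle $x$ is \emph{$\#$-correct} if $x\in\cL^\#$ and $\mathcal N_X(x)=\mathcal N_{\cL^\#}(x)$.
It is \emph{$(\#,r)$-correct} if every particle whose cell is within distance $r$ of $V_X(x)$, including $x$ itself, is $\#$-correct.
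\end{definition}

\begin{assumption}\label{assumption}
There are integers $\mathcal R_0\ge1$ and $\mathcal R_1,\mathcal S_1\ge0$ and a number $\epsilon>0$ for which the following hold.
\begin{enumerate}
\item\label{a:lattice} If a finite set $A$ and its complement are connected, then each of $\partial^{\rm in}A$ and $\partial^{\rm ex}A$ is connected by steps of length at most $\mathcal R_0$.
\item\label{a:finite} $\cG$ is finite and nonempty.
\item\label{a:iso} Any ground state can be mapped onto any other by a Euclidean isometry $\psi$ that restricts to an automorphism of $\Li$ and satisfies $\psi(\omega_x)=\omega_{\psi(x)}$ for all $x$.
\item\label{a:max} The supremum of $\rho_X(x)$ over all $X$ and $x\in X$ is $\rho_{\max}$.
\item\label{a:merge} If $x\in X$ is $\#$-correct and $x'\in\mathcal N_X(x)$ is $\#'$-correct, then $\#=\#'$.
\item\label{a:dip} If $x\in X$ is not $(\#,\mathcal R_1)$-correct for any $\#$, then $\rho_X(y)^{-1}\ge\rho_{\max}^{-1}+\epsilon$ for some $y\in X\cap B_{\mathcal S_1}(x)$.
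\end{enumerate}
\end{assumption}

This is Assumption 1 of \cite{HJ24}, where it is verified for staircases and for disks of radius $5/2$ on $\mathbb Z^2$.

\subsection{Main result}

Fix an integer $\mathcal R_2\ge0$; it has to be large in \cite{HJ24}, but any value will do here.

\begin{definition}[boundary condition]
For finite $\Lambda$, let $\Omega^\#(\Lambda)$ consist of the configurations $X$ that agree with $\cL^\#$ outside $\Lambda$ and in which every particle $x$ with $\dist(V_X(x),\Lambda^c)\le1$ is $(\#,\mathcal R_2)$-correct.
Set
\[
  \Xi^\#_z(\Lambda):=\sum_{X\in\Omega^\#(\Lambda)}z^{\abs{X\cap\Lambda}},\qquad
  \langle\one_x\rangle^\#_{z,\Lambda}:=\frac1{\Xi^\#_z(\Lambda)}\sum_{X\in\Omega^\#(\Lambda)}\one_{x\in X}\,z^{\abs{X\cap\Lambda}}.
\]
\end{definition}

\begin{theorem}[crystallization]\label{thm:crystal}
Under Assumption \ref{assumption}, there is $z_0>1$ such that, for all $z>z_0$, $\#\in\cG$, and $x\in\Li$, the following limit exists and satisfies
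\[
  \lim_{\Lambda\Uparrow\Li}\langle\one_x\rangle^\#_{z,\Lambda}=
  \begin{cases}1+O(z^{-1})&\text{if }x\in\cL^\#,\\ O(z^{-1})&\text{otherwise.}\end{cases}
\]
Both error terms are at most $z_0/z$ in absolute value.
\end{theorem}

\begin{theorem}[analyticity]\label{thm:analytic}
Under Assumption \ref{assumption}, there is a function $f$, analytic in the disk $\abs t<1/z_0$, such that $p(z)-\rho_{\max}\log z=f(1/z)$ for $z>z_0$.
Moreover, for complex $\abs z>z_0$, no $\Xi^\#_z(\Lambda)$ vanishes, and
\begin{equation}\label{complexlimit}
  \lim_{\Lambda\Uparrow\Li}\frac1{\abs\Lambda}\log\frac{\Xi^\#_z(\Lambda)}{z^{\abs{\cL^\#\cap\Lambda}}}=f(1/z),
\end{equation}
where the logarithm is the branch that vanishes at $z=\infty$.
\end{theorem}

\begin{remark}
The first case of Theorem \ref{thm:crystal} is printed in \cite{HJ24} as $\rho_{\max}+O(z^{-1})$.
This is a slip of normalization: since $\cL^\#$ has density $\rho_{\max}$, it would make the total density tend to $\rho_{\max}^2$.
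Also, Item \ref{a:max} is written there for a particle at the origin, and applied at every site, as we state it.
\end{remark}

Below, $C$ denotes positive constants that depend only on the model and on $\mathcal R_2$.

\section{Gaunt-Fisher configurations}\label{sec:GFc}

\subsection{Two preliminary lemmas}

By Item \ref{a:finite}, a finite-index subgroup $\mathbb L$ of the translations of $\Li$ fixes every ground state.
From now on, \emph{periodic} means $\mathbb L$-invariant.
We partition $\Li$ into the $\mathbb L$-translates of a finite set, which we call \emph{blocks}.
Our first task is to show that the boundary condition merely freezes a set of sites.

\begin{lemma}\label{lem:window}
Let $\cL=\cL^\#$.
Each $x\in\cL$ has a \emph{window} $W^\#(x)\supset V_\cL(x)$, of diameter at most $C$, such that $x$ is a $\#$-correct particle of $X$ if and only if $X$ agrees with $\cL$ on $W^\#(x)$.
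In that case $V_X(x)=V_\cL(x)$, and $n_X=n_\cL$ on this cell.
\end{lemma}

\begin{proof}
A cell is connected, since it contains $\sigma_x$ and every shortest path from one of its sites to $\sigma_x$.
Suppose that $x$ is $\#$-correct and that $\lambda\in V_X(x)^+\cap V_\cL(x)^+$.
Then $n_X(\lambda)$ and $n_\cL(\lambda)$ both lie in $\mathcal N_X(x)=\mathcal N_\cL(x)\subset X\cap\cL$, so they are equal.
By connectedness, $V_X(x)=V_\cL(x)$, and thus $n_X=n_\cL$ on $V_\cL(x)^+$.
Conversely, this last property gives $V_X(x)=V_\cL(x)$, again by connectedness, and then $\mathcal N_X(x)=\mathcal N_\cL(x)$.
It holds exactly when $X$ agrees with $\cL$ on
\[
  W^\#(x):=\bigl\{y\mid\dist(\lambda,\sigma_y)\le\min_{w\in\cL}\dist(\lambda,\sigma_w)\text{ for some }\lambda\in V_\cL(x)^+\bigr\}.
\]
This set has bounded diameter because $\cL$ is nonempty and periodic.
\end{proof}

\begin{lemma}\label{lem:frozen}
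$\Omega^\#(\Lambda)$ is the set of configurations that agree with $\cL^\#$ on a certain union $F^\#(\Lambda)$ of windows $W^\#(x)$.
This union contains $\Lambda^c$ and lies within distance $C$ of it.
\end{lemma}

\begin{proof}
Let $X$ agree with $\cL=\cL^\#$ outside $\Lambda$.
By Lemma \ref{lem:window}, if, for some set $A$, either $n_X(A)$ or $n_\cL(A)$ consists of $\#$-correct particles of $X$, then these two sets are equal, and their elements have the same cells in $X$ and in $\cL$.
Let $A_X$ be the $\mathcal R_2$-neighborhood of the union of the cells of $X$ that meet $(\Lambda^c)^+$.
The boundary condition says that $n_X(A_X)$ consists of $\#$-correct particles of $X$.
Compare it with the same condition on $n_\cL(A_\cL)$.
Since $A_X$ and $A_\cL$ contain $(\Lambda^c)^+$, either condition implies $A_X=A_\cL$, and hence the other.
So we can take for $F^\#(\Lambda)$ the union of the $W^\#(x)$ with $x\in n_\cL(A_\cL)$.
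\end{proof}

\subsection{Patterns and Gaunt-Fisher configurations}

Fix $R$ larger than the diameter of any window and than the distance between any two overlapping particles, and so large that distinct ground states differ on every ball of radius $R-\mathcal R_0$.
The \emph{pattern} of $X$ at $x$ is $X\cap B_R(x)$.
The site $x$ is \emph{good}, with \emph{phase} $\#$, if its pattern is that of $\cL^\#$, and \emph{bad} if there is no such $\#$.
The phase of a good site can be read from the pattern at any site within distance $\mathcal R_0$.
In particular, good sites within distance $\mathcal R_0$ of each other have the same phase.

Patterns can be \emph{glued}.
Suppose that each site $x$ is assigned a configuration $X_x$, and that, for adjacent $x$ and $y$, the configurations $X_x$ and $X_y$ have the same pattern at $x$ or at $y$.
Then $X:=\{w\mid w\in X_w\}$ has the pattern of $X_x$ at every $x$.
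Indeed, for $w\in B_R(x)$, whether $w\in X_y$ does not change as $y$ runs along a shortest path from $x$ to $w$.
An overlap would be visible in a pattern, so $X$ is a configuration.

In the rest of this section, all configurations differ from some ground state at finitely many sites.
We keep the name given to the defects in \cite{JL18,HJ24}, although we define them differently.

\begin{definition}[Gaunt-Fisher configuration]
A \emph{Gaunt-Fisher configuration} (GFc) is a configuration $\gamma$ whose bad sites form a nonempty connected set $\bar\gamma$, called its \emph{support}.
Its \emph{hull} $\hat\gamma$ is the union of $\bar\gamma$ and the finite components of $\bar\gamma^c$, and $\gamma$ \emph{surrounds} the sites of $\hat\gamma$.
Its \emph{type} is its phase outside $\hat\gamma$.
\end{definition}

\begin{lemma}\label{lem:GFc}
For each component $S$ of the set of bad sites of $X$, exactly one GFc $\gamma$ has support $S$ and the patterns of $X$ on $S$.
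We call it a \emph{GFc of $X$}.
The phase of $X$ on $\partial^{\rm ex}\hat\gamma$ is the type of $\gamma$.
Two distinct GFc's of $X$ satisfy
\begin{equation}\label{nesting}
  \dist(\hat\gamma,\hat\gamma')>1,\qquad\text{or}\qquad
  \hat\gamma'\subset\hat\gamma\setminus\bar\gamma^+,\qquad\text{or}\qquad
  \hat\gamma\subset\hat\gamma'\setminus(\bar\gamma')^+.
\end{equation}
\end{lemma}

\begin{proof}
Let $A$ be a component of $S^c$.
Both $A$ and $A^c$ are connected, and one of them is finite.
The sites of $\partial^{\rm in}A$ are good, so by Item \ref{a:lattice} they share a phase $\#_A$.
Gluing $X$ on $S$ to $\cL^{\#_A}$ on each $A$ gives $\gamma$.
It is unique because the patterns on $S$ determine the phase on each $A$.

If $\bar\gamma'$ lies in a finite component $A$ of $\bar\gamma^c$, then the infinite connected set $A^c\cup\bar\gamma^+$ avoids $\bar\gamma'$, and therefore avoids $\hat\gamma'$.
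This is the second case of \eqref{nesting}, and the third is symmetric.
Otherwise, each support lies outside the other hull.
The connected set $\hat\gamma^+$ then avoids $\bar\gamma'$ and is not contained in $\hat\gamma'$, so it avoids $\hat\gamma'$.
\end{proof}

\subsection{Conditioning on a Gaunt-Fisher configuration}

Let $Y$ be a configuration, and let $D$ be a set of sites at distance greater than $1$ from the bad sites of $Y$.
Define $\Omega(Y,D)$ as the set of configurations $X$ with $X\triangle Y$ finite such that every GFc of $Y$ is a GFc of $X$, and the other GFc's of $X$, which we call \emph{new}, have their hulls in $D$.
Thus $Y$ records the defects already found, and $D$ is where others may occur.

We say that a GFc $\gamma$ \emph{fits} $(Y,D)$ if $\hat\gamma\subset D$ and the phase of $Y$ on $\hat\gamma^+$ is the type of $\gamma$.
We can then glue $\gamma$ on $\hat\gamma$ to $Y$ elsewhere.
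The result is denoted by $Y*\gamma$, and its GFc's are $\gamma$ and those of $Y$.

\begin{lemma}\label{lem:peel}
Let $x$ be a site.
\begin{enumerate}
\item[\rm(a)] If no new GFc of $X\in\Omega(Y,D)$ surrounds $x$, then $X$ and $Y$ have the same pattern at $x$.
\item[\rm(b)] The remaining elements of $\Omega(Y,D)$ form the disjoint union of the sets $\Omega(Y*\gamma,D\setminus\bar\gamma^+)$, over the $\gamma$ that fit $(Y,D)$ and surround $x$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $N\subset D$ be the union of the new hulls of $X$.

(a) If $x$ is bad for $Y$, it lies in the support of a GFc common to $X$ and $Y$, and we are done.
Otherwise, it is good for both, and we must compare its two phases.
Follow a path from $x$ to infinity.
Stop at the first site adjacent to a bad site of $Y$ or, if there is none, at a site outside $N$ and far from $X\triangle Y$.
In both cases, the endpoint is outside $N$ and has the same phase in $X$ and in $Y$.
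The phase of $Y$ is constant along the path.
So is that of $X$ on the sites outside $N$: by \eqref{nesting}, an excursion into $N$ stays in one maximal hull $\hat\gamma$, so it leaves from and returns to $\partial^{\rm ex}\hat\gamma$, where the phase of $X$ is constant.

(b) Let $\gamma$ be the outermost new GFc surrounding $x$.
By \eqref{nesting}, the other new hulls avoid $\bar\gamma^+$, so $\partial^{\rm ex}\hat\gamma$ lies outside $N$.
By (a), the phase of $Y$ is the type of $\gamma$ on $\partial^{\rm ex}\hat\gamma$, and hence on all of $\hat\gamma^+$, which is connected and good for $Y$.
So $\gamma$ fits, and $X\in\Omega(Y*\gamma,D\setminus\bar\gamma^+)$.
Conversely, an element of the latter set belongs to $\Omega(Y,D)$, and $\gamma$ is its outermost new GFc around $x$, since no other new hull meets $\bar\gamma$.
\end{proof}

\section{Peierls condition}\label{sec:peierls}

When $X\triangle Y$ is finite, define the \emph{deficit} $k(X,Y):=\abs{Y\setminus X}-\abs{X\setminus Y}$.
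For a GFc of type $\#$, let $k(\gamma):=k(\gamma,\cL^\#)$.
Note that $k(Y*\gamma,Y)=k(\gamma)$.

\begin{lemma}[Peierls condition]\label{lem:peierls}
If $X\triangle\cL^\#$ is finite, then $X$ has at most $Ck(X,\cL^\#)$ bad sites.
\end{lemma}

\begin{proof}
Write $\cL=\cL^\#$.
Adding a particle to $X$ lowers the deficit by $1$ and changes at most $C$ patterns.
As $\cL$ is saturated, this can only be done finitely many times.
We may therefore assume that $X$ is saturated, in which case all cells have diameter at most $C$.

Let each site $\lambda$ share a unit of volume equally among the particles of $n_X(\lambda)$, so that $x$ receives $\rho_X(x)^{-1}$.
In $\cL$, which has density $\rho_{\max}$, a particle receives $\rho_{\max}^{-1}$ on average.
By Item \ref{a:max} and periodicity, each receives exactly that.
In passing from $\cL$ to $X$, only finitely many sites redistribute their volume, and the total is conserved.
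Hence
\begin{equation}\label{volume}
  \sum_{x\in X}\bigl(\rho_X(x)^{-1}-\rho_{\max}^{-1}\bigr)=\rho_{\max}^{-1}\,k(X,\cL),
\end{equation}
and all terms are nonnegative by Item \ref{a:max}.

Suppose that every particle of $n_X(B_R(w))$ is correct for some ground state.
Since the ball is connected, it is the same ground state for all of them, by Item \ref{a:merge}.
Their windows cover the ball, so $w$ is good, by Lemma \ref{lem:window}.
Therefore, by Item \ref{a:dip}, each bad site is within distance $C$ of a particle that contributes at least $\epsilon$ to \eqref{volume}.
There are at most $k(X,\cL)/(\epsilon\rho_{\max})$ such particles.
\end{proof}

\begin{lemma}\label{lem:count}
A GFc of deficit $k$ satisfies $k\ge1$, $\abs{\bar\gamma}\le Ck$, and $\diam\hat\gamma\le Ck$.
At most $C^k$ GFc's of deficit $k$ surround a given site.
\end{lemma}

\begin{proof}
The first two bounds follow from Lemma \ref{lem:peierls}.
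Thus $\bar\gamma$ lies in a Euclidean ball with some center $o$ and radius $r\le Ck$.
Fix a nonzero $e\in\mathbb L$.
Every site $y$ is joined to $y\pm e$ by paths of bounded length, and, for one choice of sign, $\abs{y\pm ie-o}\ge\abs{y-o}$ for all integers $i\ge0$.
So any site with $\abs{y-o}>r+C$ is joined to infinity in $\bar\gamma^c$, which bounds $\diam\hat\gamma$.
Finally, if $x\in\hat\gamma$, then $\bar\gamma$ is the range of a walk of length at most $2\abs{\bar\gamma}$ that starts within distance $Ck$ of $x$.
Given $\bar\gamma$, the GFc is determined by at most $Ck$ patterns, each of which has a bounded number of possible values.
\end{proof}

\section{High-fugacity expansion}\label{sec:expansion}

\subsection{A closed recursion}

\begin{definition}[ensemble]
An \emph{ensemble} is a triple $E=(Y,D,F)$, where $(Y,D)$ is as in Lemma \ref{lem:peel}, and $F$ is a set of \emph{frozen} sites, with finite complement, such that
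\begin{equation}\label{rigid}
  \text{for each }y\in F,\text{ at most one ground state agrees with }Y\text{ on }F\cap B_R(y).
\end{equation}
Let $\Omega(E)$ be the finite set of $X\in\Omega(Y,D)$ that agree with $Y$ on $F$, and let
\[
  Z_E:=\sum_{X\in\Omega(E)}t^{k(X,Y)},\qquad E\setminus A:=(Y,D\setminus A,F).
\]
\end{definition}

By repeated use of Lemma \ref{lem:peel}, each $X\ne Y$ in $\Omega(E)$ has the form $Y*\gamma_1*\dots*\gamma_s$, so its deficit is positive.
Thus $Z_E$ is a polynomial in $t$ with constant term $1$, and
\[
  u_E(x):=\log\frac{Z_E}{Z_{E\setminus\{x\}}},\qquad
  \delta_E(x):=\frac1{Z_E}\sum_{X\in\Omega(E)}(\one_{x\in X}-\one_{x\in Y})\,t^{k(X,Y)}
\]
are formal power series with no constant term.
We write $[t^n]h$ for the coefficient of $t^n$ in $h$.
Order the sites lexicographically by their coordinates in $\R^d$, and let $U_{<y}:=\{w\in U\mid w<y\}$.
For finite $U$, we have the telescoping sum
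\begin{equation}\label{telescope}
  \log Z_E-\log Z_{E\setminus U}=\sum_{y\in U}u_{E\setminus U_{<y}}(y).
\end{equation}

The ensemble that appears in the theorems is $E^\#_\Lambda:=(\cL^\#,\Li,F^\#(\Lambda))$.
To check \eqref{rigid}, note that $F\cap B_R(y)$ contains a window $W^\#(x)$.
If $\cL^{\#'}$ agrees with $\cL^\#$ there, then $x$ is both $\#$-correct and $\#'$-correct in $\cL^{\#'}$, so $\#'=\#$ by Item \ref{a:merge}.
By Lemma \ref{lem:frozen}, with $t=1/z$,
\begin{equation}\label{dictionary}
  \Xi^\#_z(\Lambda)=z^{\abs{\cL^\#\cap\Lambda}}Z_{E^\#_\Lambda},\qquad
  \langle\one_x\rangle^\#_{z,\Lambda}=\one_{x\in\cL^\#}+\delta_{E^\#_\Lambda}(x).
\end{equation}
Since $\Lambda^c$ is frozen, $Z_{E^\#_\Lambda\setminus\Lambda}=1$ by Lemma \ref{lem:peel}(a), so
\begin{equation}\label{logZ}
  \log Z_{E^\#_\Lambda}=\sum_{y\in\Lambda}u_{E^\#_\Lambda\setminus\Lambda_{<y}}(y).
\end{equation}

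We compute $u_E(x)$ and $\delta_E(x)$ by conditioning on the outermost new GFc around $x$.
If that GFc alters a frozen site, then another one inside it must restore the site, and we condition on it as well.
This leads to the next definition, which reduces to a single GFc away from $F$.

\begin{definition}[chain]
A \emph{chain} $\Gamma=(\gamma_1,\dots,\gamma_s)$ of $E$ at $x$ is a possible outcome of the following procedure.
Start from $(Y_0,D_0):=(Y,D)$ and $x_1:=x$.
At step $i$, choose a GFc $\gamma_i$ that fits $(Y_{i-1},D_{i-1})$ and surrounds $x_i$, and set $(Y_i,D_i):=(Y_{i-1}*\gamma_i,D_{i-1}\setminus\bar\gamma_i^+)$.
Stop if $Y_i$ agrees with $Y$ on $F$; otherwise, let $x_{i+1}$ be the first site of $F\cap(Y_i\triangle Y)$.
We write $Y^\Gamma:=Y_s$, $E^\Gamma:=(Y_s,D_s,F)$, and $k(\Gamma):=\sum_ik(\gamma_i)$.
\end{definition}

The triple $E^\Gamma$ is again an ensemble.
By induction, each $\hat\gamma_i$ with $i>1$ lies in $\hat\gamma_1$, since it is connected, contains $x_i\in\hat\gamma_1$, and avoids $\bar\gamma_1$.
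Each $x_i$ is determined by the earlier steps, and $k$ has $2^{k-1}$ compositions, so, by Lemma \ref{lem:count},
\begin{equation}\label{chains}
  \text{there are at most }C^k\text{ chains of }E\text{ at }x\text{ with }k(\Gamma)=k.
\end{equation}

\begin{proposition}[recursion]\label{prop:recursion}
With sums running over the chains of $E$ at $x$,
\begin{equation}\label{rec1}
  u_E(x)=-\log\Bigl(1-\sum_\Gamma P_\Gamma\Bigr),\qquad
  \delta_E(x)=\sum_\Gamma P_\Gamma\bigl(\one_{x\in Y^\Gamma}-\one_{x\in Y}+\delta_{E^\Gamma}(x)\bigr),
\end{equation}
where, writing $U:=\hat\gamma_1^+$,
\begin{equation}\label{rec2}
  P_\Gamma=t^{k(\Gamma)}e^{g_\Gamma},\qquad
  g_\Gamma:=\sum_{y\in U}\bigl(u_{E^\Gamma\setminus U_{<y}}(y)-u_{E\setminus U_{<y}}(y)\bigr).
\end{equation}
\end{proposition}

\begin{proof}
Let $X\in\Omega(E)$.
If no new GFc surrounds $x$, then $X\in\Omega(E\setminus\{x\})$, and $X$ agrees with $Y$ at $x$.
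Otherwise, apply Lemma \ref{lem:peel}(b) at $x_1,x_2,\dots$ in turn.
This is possible because $X$ agrees with $Y$, and so differs from $Y_i$, at $x_{i+1}$.
The process ends because $X$ has finitely many GFc's.
Thus $\Omega(E)$ is the disjoint union of $\Omega(E\setminus\{x\})$ and the $\Omega(E^\Gamma)$, which gives \eqref{rec1} with $P_\Gamma:=t^{k(\Gamma)}Z_{E^\Gamma}/Z_E$.

In both $E\setminus U$ and $E^\Gamma\setminus U$, the new hulls are confined to $D\setminus U$.
By Lemma \ref{lem:peel}(a), their configurations have on $U$ the patterns of $Y$ and of $Y^\Gamma$, respectively, and these coincide outside $\hat\gamma_1$.
Replacing $Y$ by $Y^\Gamma$ on $\hat\gamma_1$ is therefore a bijection, by gluing, from $\Omega(E\setminus U)$ to $\Omega(E^\Gamma\setminus U)$, and it preserves the new GFc's and the deficit.
So $Z_{E\setminus U}=Z_{E^\Gamma\setminus U}$, and \eqref{rec2} follows from \eqref{telescope}.
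\end{proof}

\subsection{Estimates on the coefficients}

\begin{lemma}[locality]\label{lem:local}
There is a constant $\ell$ such that the coefficients of $u_E(x)$ and $\delta_E(x)$ up to order $n$ depend on $E$ only through the intersections of $Y$, $D$, and $F$ with $B_{\ell n}(x)$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:count}, we can choose $\ell$ so that, for every chain at $x$ of deficit $k$, the $R$-neighborhood of $U$ lies in $B_{\ell k}(x)$.
We argue by induction on $n$, the case $n=0$ being trivial.
Two ensembles that coincide on $B_{\ell n}(x)$ have the same chains of deficit $k\le n$, and only these contribute up to order $n$.
For such a chain, \eqref{rec1} and \eqref{rec2} involve coefficients of order at most $n-k$ at sites $y\in U$.
These agree by the induction hypothesis, since $B_{\ell(n-k)}(y)\subset B_{\ell n}(x)$.
\end{proof}

By locality and periodicity, each coefficient takes only finitely many values, so we may define
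\[
  m_n:=\max_{E,x}\abs{[t^n]u_E(x)},\qquad m'_n:=\max_{E,x}\abs{[t^n]\delta_E(x)}.
\]
Let $u^\#_n(y)$ be the common value of $[t^n]u_E(y)$ for the ensembles that coincide with $(\cL^\#,\{w\mid w\ge y\},\varnothing)$ on $B_{\ell n}(y)$.
It is periodic in $y$, because the lexicographic order is translation invariant.
The next lemma is the only place where the symmetry between the ground states is used.

\begin{lemma}[bulk term]\label{lem:bulk}
The average $f_n$ of $u^\#_n$ over a block does not depend on $\#$, and
\begin{equation}\label{bulk}
  \lim_{\Lambda\Uparrow\Li}\abs\Lambda^{-1}[t^n]\log Z_{E^\#_\Lambda}=f_n.
\end{equation}
\end{lemma}

\begin{proof}
At order $n$, the term $y$ of \eqref{logZ} equals $u_n^\#(y)$ if $\dist(y,\Lambda^c)>\ell n+C$.
The other $o(\abs\Lambda)$ terms are bounded by $m_n$.
So the limit is the block average of $u^\#_n$.
An isometry $\psi$ as in Item \ref{a:iso}, taking $\cL^\#$ to $\cL^{\#'}$, preserves cells and neighbors, so it maps $\Omega^\#(\Lambda)$ onto $\Omega^{\#'}(\psi\Lambda)$.
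Hence $Z_{E^\#_\Lambda}=Z_{E^{\#'}_{\psi\Lambda}}$, and the limits for $\#$ and $\#'$ are equal.
\end{proof}

\begin{lemma}[cancellation]\label{lem:cancel}
For a chain of deficit $k$ and any $j\ge1$,
\[
  \abs{[t^j]g_\Gamma}\le C\min\{k^d,\,kj^d\}\,m_j.
\]
\end{lemma}

\begin{proof}
Each $y\in U$ contributes at most $2m_j$, and $\abs U\le Ck^d$, which gives the first bound.
For the second, let $T:=\bigcup_i\bar\gamma_i^+$, so that $\abs T\le Ck$.
Take a block $b$ that contains a site $y_0\in U$, and suppose that the ball $B$ of radius $\ell j+\diam b$ about $y_0$ avoids $T$.
We claim that $b$ contributes $0$.
This suffices, because the other blocks meeting $U$ lie within distance $Cj$ of $T$, and so contain at most $Ckj^d$ sites.

The ball $B$ is connected, meets $U$, and avoids $T$.
It is therefore contained in $\hat\gamma_1$, and thus in $U$, $D$, and $D_s=D\setminus T$.
So $Y$ and $Y^\Gamma$ have constant phases $\#$ and $\#'$ on $B$, and both $D\setminus U_{<y}$ and $D_s\setminus U_{<y}$ coincide on $B$ with $\{w\mid w\ge y\}$.
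If $\#=\#'$, each term $y\in b$ of \eqref{rec2} vanishes at order $j$, by Lemma \ref{lem:local}.
If $\#\ne\#'$, then $B$ contains no frozen site, by \eqref{rigid} and because $Y^\Gamma$ agrees with $Y$ on $F$.
The contribution of $b$ is then $\sum_{y\in b}(u^{\#'}_j(y)-u^\#_j(y))$, which is $0$ by Lemma \ref{lem:bulk}.
\end{proof}

\begin{proposition}[convergence]\label{prop:convergence}
There is $\tau\in(0,1)$ such that $\sum_nm_n\tau^n\le1$ and $\sum_nm'_n\tau^n\le1$.
\end{proposition}

\begin{proof}
Let $K\ge1$ exceed the constants in \eqref{chains} and Lemma \ref{lem:cancel}, and define the formal series
\[
  M:=\sum_{n\ge1}m_nt^n,\quad
  M':=\sum_{n\ge1}m'_nt^n,\quad
  G_k:=K\sum_{j\ge1}\min\{k^d,kj^d\}m_jt^j,\quad
  Q:=\sum_{k\ge1}(Kt)^ke^{G_k}.
\]
Proposition \ref{prop:recursion} gives, coefficient by coefficient,
\begin{equation}\label{majorant}
  M\le-\log(1-Q),\qquad M'\le Q\,(1+M').
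\end{equation}
Set $\tau:=(3\cdot2^dKe^{2^dK})^{-1}$ and
\[
  \norm h_{k,N}:=\sum_{n=0}^N(1+n/k)^d\,\abs{[t^n]h}\,\tau^n.
\]
These seminorms are submultiplicative.
From $1+k+n\le2^k(1+n/k)$ and from \eqref{key}, respectively,
\[
  \norm{t^kh}_{1,N}\le(2^d\tau)^k\norm h_{k,N-1},\qquad
  \norm{G_k}_{k,N-1}\le2^dKk\,\norm M_{1,N-1}.
\]
Now $\norm M_{1,0}=0$.
If $\norm M_{1,N-1}\le1$, then
\[
  \norm Q_{1,N}\le\sum_{k\ge1}\bigl(2^dK\tau e^{2^dK}\bigr)^k=\sum_{k\ge1}3^{-k}=\frac12,
\]
and $\norm M_{1,N}\le\log2<1$ by \eqref{majorant}.
So both bounds hold for all $N$.
The second inequality in \eqref{majorant} then gives $\norm{M'}_{1,N}\le\frac12(1+\norm{M'}_{1,N})$, that is, $\norm{M'}_{1,N}\le1$.
\end{proof}

\subsection{Proof of the main theorems}

Let $z_0:=1/\tau$.
By \eqref{logZ} and Proposition \ref{prop:convergence}, the series $\log Z_{E^\#_\Lambda}$ and $\delta_{E^\#_\Lambda}(x)$ converge absolutely for $\abs t\le\tau$.
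Hence $Z_{E^\#_\Lambda}$ has no zero in this disk, and \eqref{dictionary} holds as an identity between functions for $\abs z>z_0$.

\begin{proof}[Proof of Theorem \ref{thm:crystal}]
By Lemma \ref{lem:local}, $[t^n]\delta_{E^\#_\Lambda}(x)$ does not depend on $\Lambda$ once $\dist(x,\Lambda^c)>\ell n+C$.
It is bounded by $m'_n$, so the limit exists by dominated convergence.
By \eqref{dictionary}, it differs from $\one_{x\in\cL^\#}$ by at most $\sum_{n\ge1}m'_nz^{-n}\le z_0/z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:analytic}]
By \eqref{logZ}, the coefficient of $t^n$ in $\abs\Lambda^{-1}\log Z_{E^\#_\Lambda}$ is bounded by $m_n$, and by \eqref{bulk} it tends to $f_n$.
So $f(t):=\sum_{n\ge1}f_nt^n$ is analytic for $\abs t<\tau$, and \eqref{complexlimit} follows by dominated convergence.

It remains to remove the boundary condition for real $z>z_0$.
Let $\Lambda^\circ\subset\Lambda$ be the set of sites at distance greater than $R$ from $F^\#(\Lambda)$.
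By Lemma \ref{lem:frozen}, adding $\cL^\#\cap F^\#(\Lambda)$ to an element of $\Omega(\Lambda^\circ)$ gives an element of $\Omega^\#(\Lambda)$.
Since $z>1$,
\[
  \Xi_z(\Lambda^\circ)\le\Xi^\#_z(\Lambda)\le\Xi_z(\Lambda)\le(1+z)^{\abs{\Lambda\setminus\Lambda^\circ}}\,\Xi_z(\Lambda^\circ).
\]
As $\abs{\Lambda\setminus\Lambda^\circ}=o(\abs\Lambda)$ and $\abs{\cL^\#\cap\Lambda}/\abs\Lambda\to\rho_{\max}$, we conclude that $p(z)=\rho_{\max}\log z+f(1/z)$.
\end{proof}

\end{document}
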